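\documentclass{article}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\card}{\mathop{\rm card}\nolimits}
\newcommand{\codim}{\mathop{\rm codim}\nolimits}

\begin{document}

\title{Size of spectrum and the graph of the restriction operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olevskii and Ulanovskii proved the sharp estimate $m(S)\geq 2\pi(1-d^2)D^+(\La)$ whenever the $\delta$-functions on $\La$ lie within $l^2$-distance $d$ of the restrictions of a bounded family in $PW_S$. We give a short proof, valid for every spectrum of finite measure, which uses only Plancherel's theorem and an orthonormal basis. The codimension of the graph of the restriction operator is written in terms of distances to this graph, and each distance is estimated by choosing one point of the graph. The argument also covers norms of moderate growth.
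\end{abstract}

\medskip\noindent{\sl Keywords}: Paley--Wiener space; Approximate interpolation; Upper uniform density; Reproducing kernel

\section{Introduction}

\noindent{\bf 1.1.} Throughout, $S\subset\R$ is a set of finite Lebesgue measure $m(S)$. The Paley--Wiener space $PW_S$ consists of the functions
$$
f(x)=\hat F(x):=\int_\R e^{itx}F(t)\,dt,\qquad F\in L^2(\R),\quad F=0 \mbox{ outside } S.
$$
They are continuous and form a closed subspace of $L^2(\R)$, whose norm we write as $\Vert\cdot\Vert$.

A set $\La\subset\R$ is uniformly discrete if the distances between its points are bounded away from zero. Its upper uniform density is
$$
D^+(\La):=\lim_{r\to\infty}\max_{a\in\R}\frac{\card(\La\cap(a,a+r))}{r}.
$$
We write $\delta_\xi$ for the function equal to $1$ at $\xi$ and to $0$ elsewhere.

If every element of $l^2(\La)$ is the restriction of a function from $PW_S$, then
\begin{equation}\label{landau}
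m(S)\geq 2\pi D^+(\La).
\end{equation}
This goes back to Beurling and Kahane for intervals, and to Landau \cite{l} for bounded sets. It is in fact enough to interpolate the $\delta$-functions with bounded norms. Olevskii and Ulanovskii \cite{ou1} showed this for compact spectra, and Nitzan and Olevskii \cite{no} found a simple proof for all spectra of finite measure.

\medskip\noindent{\bf 1.2.} When the interpolation is only approximate, a definite part of (\ref{landau}) survives.

\medskip\noindent{\bf Theorem 1} {\it Let $m(S)<\infty$, let $\La$ be uniformly discrete, and let $0<d<1$. Assume that to each $\xi\in\La$ there corresponds $f_\xi\in PW_S$ with
\begin{equation}\label{approx}
\Vert f_\xi|_\La-\delta_\xi\Vert_{l^2(\La)}\leq d,
\end{equation}
and that $M:=\sup_{\xi\in\La}\Vert f_\xi\Vert$ is finite. Then
\begin{equation}\label{est}
m(S)\geq 2\pi(1-d^2)D^+(\La).
\end{equation}
For each $d$, equality is attained with $\La=\Z$ and $S$ an interval.}

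\medskip
For compact $S$ this is the main result of Olevskii and Ulanovskii \cite{ou}. The extension to sets of finite measure is due to Nitzan \cite[Theorem 1.2]{n}.

Both proofs rest on Lemma 2 of \cite{ou}, an estimate for singular values related to Kolmogorov widths. It provides a subspace of dimension almost $(1-d^2)n$ on which an $n\times n$ block of the matrix $(f_\xi(\lambda))$ is bounded below. One must then show that the corresponding functions are localized. In \cite{ou} this is done by enlarging the spectrum and using the Plancherel--P\'olya inequality, after which Landau's concentration lemma applies. In \cite{n} the projections of exponentials onto the subspace are expanded, and their tails are estimated through the coefficients.

\medskip\noindent{\bf 1.3.} The purpose of this note is to prove Theorem 1 without selecting a subspace or estimating singular values. We restrict $PW_S$ to $n$ points of $\La$ and consider the graph of this operator, suitably scaled. Its codimension is exactly $n$. The number $d^2$ then enters as part of a squared distance to the graph.

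Two earlier ideas should be credited. Integrating a pointwise bound over a slightly enlarged interval, and controlling the rest by the $L^2$-tail of the reproducing kernel, is the method of \cite{no}. Lemma 1 below is the dimension formula of \cite{acns} and \cite[Lemma 2.2]{n}, with finitely many coordinates added. Also, the distances to the graph are the minima of regularized least squares problems, familiar in statistics; see Remark 2. Our contribution is the observation that applying the dimension formula to the graph proves the whole theorem.

Sec.~2 contains the lemma and sec.~3 the proof. In sec.~4 the same argument is applied to norms of moderate growth.

\section{A lemma}

\noindent{\bf 2.1. Reproducing kernel}

\medskip\noindent Put
$$
K(x):=\frac{1}{2\pi}\int_S e^{itx}\,dt,\qquad k_x(y):=K(y-x).
$$
Then $k_x\in PW_S$, and Plancherel's theorem gives
\begin{equation}\label{ker}
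\langle f,k_x\rangle=f(x)\quad (f\in PW_S),\qquad \Vert k_x\Vert^2=K(0)=\frac{m(S)}{2\pi}.
\end{equation}

\noindent{\bf 2.2. Codimension and distances}

\medskip\noindent For a finite set $\Gamma\subset\R$, let $H:=PW_S\oplus l^2(\Gamma)$ be the Hilbert space of pairs $(f,c)$ with squared norm $\Vert f\Vert^2+\sum_{\lambda\in\Gamma}|c(\lambda)|^2$.

\begin{lemma}
Let $G$ be a closed subspace of $H$ of finite codimension. Set
$$
A(\xi):=\dist^2\big((0,\delta_\xi),G\big),\qquad B(x):=\dist^2\big((k_x,0),G\big).
$$
Then
$$
\codim G=\sum_{\xi\in\Gamma}A(\xi)+\int_\R B(x)\,dx.
$$
\end{lemma}

\noindent{\bf Proof}. Take an orthonormal basis $\{(h_j,u_j)\}$ of $G^\perp$. The distance from a vector to $G$ is the norm of its projection onto $G^\perp$. Hence, by (\ref{ker}),
$$
A(\xi)=\sum_j|u_j(\xi)|^2,\qquad B(x)=\sum_j|h_j(x)|^2.
$$
On summing over $\xi$ and integrating over $x$, each basis vector contributes its squared norm, which is $1$. \hfill$\Box$

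\section{Proof of Theorem 1}

\noindent{\bf 3.1.} Let $\Gamma:=\La\cap(a,a+r)$ and $n:=\card\Gamma$. Given $\epsilon>0$, apply Lemma 1 to
$$
G:=\{(\epsilon f,\,f|_\Gamma):\ f\in PW_S\}.
$$
This is the kernel of the continuous linear map $(g,c)\mapsto g|_\Gamma-\epsilon c$ from $H$ onto $l^2(\Gamma)$, so it is closed and $\codim G=n$.

The points of $G$ given by $f=f_\xi$, $f=0$ and $f=k_x/\epsilon$ show, respectively, that
\begin{equation}\label{three}
A(\xi)\leq \epsilon^2M^2+d^2,\qquad
B(x)\leq\frac{m(S)}{2\pi},\qquad
B(x)\leq\frac{1}{\epsilon^2}\sum_{\lambda\in\Gamma}|K(\lambda-x)|^2.
\end{equation}

\noindent{\bf 3.2.} Let $R>0$. Use the first bound for $B$ on the interval $[a-R,a+r+R]$. Use the second one outside it, where $|\lambda-x|>R$ for all $\lambda\in\Gamma$. The lemma yields
\begin{equation}\label{main}
n\leq n(d^2+\epsilon^2M^2)+(r+2R)\frac{m(S)}{2\pi}+\frac{n}{\epsilon^2}\int_{|x|>R}|K(x)|^2\,dx.
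\end{equation}
Since $K\in L^2(\R)$, we can fix $R$, depending only on $S$ and $\epsilon$, so that the last integral is at most $\epsilon^4$. Then
$$
\big(1-d^2-\epsilon^2(M^2+1)\big)\,\frac{n}{r}\leq\Big(1+\frac{2R}{r}\Big)\frac{m(S)}{2\pi}.
$$
For each $r$, choose $a$ to maximize $n$. Letting $r\to\infty$ and then $\epsilon\to0$, we obtain (\ref{est}).

\medskip\noindent{\bf 3.3.} Equality is attained in the example from \cite{ou}. Let $\La=\Z$, let $S\subset[-\pi,\pi]$ be an interval of length $2\pi(1-d^2)$, and let $f_j=k_j$, $j\in\Z$. These functions have equal norms. For $l\in\Z$,
$$
f_j(l)-\delta_j(l)=-\frac{1}{2\pi}\int_{[-\pi,\pi]\setminus S}e^{it(l-j)}\,dt.
$$
By Parseval's identity, $\Vert f_j|_\Z-\delta_j\Vert^2_{l^2(\Z)}=1-m(S)/2\pi=d^2$. Thus (\ref{approx}) holds, and since $D^+(\Z)=1$, the two sides of (\ref{est}) coincide. \hfill$\Box$

\medskip\noindent{\bf Remark 1}. Inequality (\ref{main}) holds for every finite set $\Gamma\subset\La\cap(a,a+r)$, whether or not $\La$ is uniformly discrete. For it to hold, the bounds $d^2$ and $M^2$ on the squared errors and squared norms are needed only on average over $\xi\in\Gamma$.

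\medskip\noindent{\bf Remark 2}. Let $Q=(K(\lambda-\xi))_{\lambda,\xi\in\Gamma}$. The numbers $1-A(\xi)$ are the diagonal entries of $Q(Q+\epsilon^2I)^{-1}$, called ridge leverage scores in \cite{am}. In that language, Lemma 1 for the graph computes the trace of this matrix in two ways. Continuous leverage scores of band-limited functions, their integral and their extremal descriptions are treated in \cite[Theorem 5]{ak}. None of this is used in the proof.

\section{Norms of moderate growth}

\noindent{\bf 4.1.} The bound on the norms may be relaxed if $D^+$ is replaced by
$$
D^*(\La):=\limsup_{a\to\infty}\frac{\card(\La\cap(-a,a))}{2a}.
$$
The next statement is Theorem 2(i) of \cite{ou}, where it is also shown to fail for $\gamma=1$.

\medskip\noindent{\bf Theorem 2} {\it Let $S$ be compact, $\La$ uniformly discrete, and $0<d,\gamma<1$. If functions $f_\xi\in PW_S$ satisfy (\ref{approx}) and $\Vert f_\xi\Vert\leq Ce^{|\xi|^\gamma}$ for all $\xi\in\La$, then $m(S)\geq2\pi(1-d^2)D^*(\La)$.}

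\medskip\noindent{\bf 4.2. Proof of Theorem 2}

\medskip\noindent We replace $K$ in (\ref{main}) by a rapidly decreasing function.

\medskip\noindent{\bf 1.} Fix $\eta>0$ and $\beta\in(\gamma,1)$, and write $S(\eta):=S+[-\eta,\eta]$. We use a classical infinite product, as does \cite{ou}. Let $\eta_j:=bj^{-1/\beta}$, $j\geq1$, with $b$ chosen so that $\sum\eta_j=\eta$. The convolution $\mu$ of the uniform distributions on the intervals $[-\eta_j,\eta_j]$ is a probability measure on $[-\eta,\eta]$, and
$$
\hat\mu(x)=\prod_{j\geq1}\frac{\sin\eta_jx}{\eta_jx}.
$$
All factors have modulus at most $1$, and those with $j\leq(b|x|/e)^\beta$ have modulus at most $1/e$.

The function $\omega:=\mu*{\bf 1}_{S(\eta)}$ equals $1$ on $S$ and vanishes outside $S(2\eta)$. By the preceding estimate, $\Phi:=\hat\omega/2\pi$ satisfies
\begin{equation}\label{decay}
|\Phi(x)|\leq C_1e^{-c|x|^\beta},\qquad x\in\R,
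\end{equation}
with some $C_1,c>0$.

\medskip\noindent{\bf 2.} Let $k_x$ now denote the reproducing kernel of $PW_{S(2\eta)}$. Since $\hat F*\Phi=\widehat{F\omega}$, we have
$$
f_\xi*\Phi=f_\xi,\qquad (k_x*\Phi)(y)=\Phi(y-x).
$$
Put $\Gamma:=\La\cap(-a,a)$, $n:=\card\Gamma$, and
$$
G:=\{(\epsilon f,\,(f*\Phi)|_\Gamma):\ f\in PW_{S(2\eta)}\}.
$$
As in 3.1, this is a closed subspace of codimension $n$ in $PW_{S(2\eta)}\oplus l^2(\Gamma)$. The same three choices of $f$ give (\ref{three}), with $M$, $S$, $K$ replaced by $Ce^{a^\gamma}$, $S(2\eta)$, $\Phi$. So (\ref{main}), with $r=2a$ and $R=\eta a$, becomes
$$
\Big(1-d^2-C^2\epsilon^2e^{2a^\gamma}-\frac{1}{\epsilon^2}\int_{|x|>\eta a}|\Phi(x)|^2\,dx\Big)\frac{n}{2a}\leq(1+\eta)\frac{m(S(2\eta))}{2\pi}.
$$

\noindent{\bf 3.} Take $\epsilon:=e^{-2a^\gamma}$. By (\ref{decay}) and since $\beta>\gamma$, the bracket on the left tends to $1-d^2$ as $a\to\infty$. Therefore
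$$
2\pi(1-d^2)D^*(\La)\leq(1+\eta)\,m(S(2\eta)).
$$
As $S$ is compact, the right side tends to $m(S)$ when $\eta\to0$. \hfill$\Box$

\end{document}
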